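\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\md}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Exact heating laws for a laser-stirred Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a Bose-Einstein condensate is heated by a Gaussian beam that moves back and forth with speed $v$ and amplitude $d$.
For a weak beam we obtain the Bogoliubov heating rate as a single series of elementary angular integrals. It is positive at every speed. Near the sound velocity $c$ it approaches a universal function built from the Airy product $\mathrm{Ai}\,\mathrm{Bi}$, and the apparent critical velocity obeys $1-v_c/c\propto d^{-2/3}$.
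For a beam of arbitrary strength, with slightly random turning points, we prove from the nonlinear Gross-Pitaevskii equation that slow stirring heats at the mean rate $Mv^3/d$, where $M$ is the added mass of the beam. The error bound is independent of $d$. We bound $M$ from both sides and find that for a wide, strong beam it grows only logarithmically with the strength.
For a trapped many-body system at any temperature we derive sum rules and a lower bound for the heating at order $v^2$. The strict critical velocity vanishes in all three settings.
\end{abstract}

\maketitle

\section{Introduction}

A superfluid exerts no drag on an object in slow uniform motion. According to Landau's criterion, a weak obstacle in a dilute Bose-Einstein condensate (BEC) begins to dissipate at the sound velocity $c$ \cite{Landau,AP}. A strong obstacle does so earlier, by shedding vortices \cite{Frisch}. These thresholds have been probed by moving a focused laser beam through the gas \cite{Raman99,Onofrio,Raman01,Desbuquois,Weimer}.

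In the experiments of Refs.~\cite{Raman99,Onofrio,Raman01} the beam moved back and forth, so Landau's argument does not apply directly. Jackson, McCann, and Adams found in simulations that phonons are emitted at the turning points \cite{Jackson}. Raman \textit{et al.} proposed that the resulting heating scales as $v^2f$, where $f$ is the stirring frequency \cite{Raman01}. Perturbative rates are known for sinusoidal and circular motion \cite{Suzuki,Singh}, and recently for combined translation and rotation \cite{Kovalev}.

The closest work is that of Kiehn, Singh, and Mathey \cite{Kiehn}, who treated the experimental trajectory. They fitted a critical velocity $v_c$ to simulated heating rates and found that it decreases with decreasing amplitude $d$. For a strong beam in a warm trapped cloud, stirred at fixed $f$, the fit gave $v_c=0$. Their analytical rate applies to weak beams. It is a multiple sum over products of Bessel functions, which they truncated and evaluated numerically.

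Here we obtain exact laws for this problem. For a weak beam we resum the rate of Ref.~\cite{Kiehn} and derive the shape and width of the rounded Landau threshold. For a beam of any strength we prove the $v^2f$ law within nonlinear Gross-Pitaevskii (GP) theory and identify its coefficient. This shows that the strict critical velocity vanishes also at fixed $d$, where fitting gives a nonzero value. Finally we show that, at order $v^2$, the hydrodynamic coefficient is a lower bound for the full many-body system.

Section~\ref{sec:model} defines the model. Weak and strong beams are treated in Secs.~\ref{sec:weak} and \ref{sec:strong}, and temperature and the trap in Sec.~\ref{sec:trap}. Section~\ref{sec:con} gives our conclusions, and the appendices contain the proofs.

\section{Model}\label{sec:model}

The beam creates the potential $V(\br-X(t)\ex)$, with
\begin{equation}
V(\br)=V_0\,e^{-(x^2+y^2)/2\sigma^2},\qquad V_0>0 .
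\end{equation}
Its position $X(t)$ runs between $-d$ and $d$ at constant speed $v$. One leg of this motion lasts $\tau=2d/v$, so that $v=4fd$ and $\Omega\equiv2\pi f=\pi/\tau$. By heating we mean the work done by the moving beam.

We set $\hbar=m=1$. For a homogeneous condensate we also set $c=1$. The chemical potential is then $\mu=1$, and lengths are in units of $\xi=\hbar/(mc)$. The beam is uniform along $z$, so the dynamics is two-dimensional, and we denote the column density by $\cN$. As in Ref.~\cite{Kiehn}, the dimensionless heating rate is $R=\dot E/(\pi\sigma^2\cN V_0^2)$.

\section{Weak stirrer in a homogeneous BEC}\label{sec:weak}

The Bogoliubov dispersion is $\omega_k=ku$, with phase velocity $u=\sqrt{1+k^2/4}$. A weak beam drives each mode linearly. The absorbed energy is therefore independent of the thermal occupations and equals \cite{Suzuki,Singh}
\begin{equation}
\Delta E=\cN\!\int\!\frac{\md^2k}{(2\pi)^2}\frac{k^2}{2}|V_k|^2
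\Big|\int\!\md t\,e^{i\omega_kt-ik_xX(t)}\Big|^2 ,
\end{equation}
where $V_k=2\pi\sigma^2V_0e^{-\sigma^2k^2/2}$.

Instead of expanding $X(t)$ in harmonics, we expand $e^{-ik_xX(t)}=\sum_\nu c_\nu e^{-i\nu\Omega t}$. At long times this gives
\begin{equation}\label{eq:golden}
R=\sigma^2\!\int\!\md^2k\,k^2e^{-\sigma^2k^2}\sum_{\nu\ge1}|c_\nu|^2\delta(\omega_k-\nu\Omega).
\end{equation}
The coefficients $c_\nu=\tau^{-1}\int_0^\tau e^{-ik_x(vt-d)}\cos(\nu\Omega t)\,\md t$ are elementary:
\begin{equation}\label{eq:cnu}
|c_\nu|^2=\frac{4k_x^2v^2\sin^2[(\nu\Omega-k_xv)\tau/2]}{\tau^2(\nu^2\Omega^2-k_x^2v^2)^2}.
\end{equation}
This expression is even in $k_x$, because $\Omega\tau=\pi$. The radial integration in Eq.~(\ref{eq:golden}) then yields
\begin{equation}\label{eq:R}
R=\pi\sigma^2\sum_{\nu\ge1}\frac{k^3e^{-\sigma^2k^2}}{\omega_k'}
\int_{-\pi/2}^{\pi/2}\!\md\theta\,g^2\Lambda(\tau\Delta)\bigg|_{k=k_\nu},
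\end{equation}
where $\omega_k'=\md\omega_k/\md k$ and
\begin{align}
k_\nu^2&=2\sqrt{1+\nu^2\Omega^2}-2, & \Lambda(a)&=\frac{1-\cos a}{\pi a^2},\nonumber\\
\Delta&=k(u-v\cos\theta), & g&=\frac{2v\cos\theta}{u+v\cos\theta}.
\end{align}
Equation~(\ref{eq:R}) is the untruncated rate of Ref.~\cite{Kiehn}. The kernel $\Lambda$ is familiar from Cherenkov radiation on a finite track \cite{Tamm}. Every term is positive, so $R>0$ for all $v,d>0$. We now take three limits.

\textit{Fixed frequency.} For $v\to0$ at fixed $f$, expanding Eq.~(\ref{eq:cnu}) in $k_xv$ gives
\begin{equation}
R=\frac{4\sigma^2\Omega^2v^2}{\pi}\sum_{\nu\ \mathrm{odd}}\frac{k\,e^{-\sigma^2k^2}}{u^4\omega_k'}\bigg|_{k=k_\nu}+O(v^4).
\end{equation}
The heating starts as $v^2$, with no threshold.

\textit{Subsonic motion.} For fixed $v<1$ and $d\to\infty$ we find (Appendix~\ref{app:A})
\begin{equation}\label{eq:sub}
R\simeq\frac{4\sigma^2v^3}{d}\int_1^\infty\!\md u\,\frac{e^{-4\sigma^2(u^2-1)}}{(u^2-v^2)^{3/2}}.
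\end{equation}
The coefficient diverges as $(1-v^2)^{-1/2}$ at the sound velocity, which signals a crossover region.

\textit{Near the sound velocity.} The crossover is governed by the variable
\begin{equation}
\zeta=(1-v)\,(8d^2/3)^{1/3}.
\end{equation}
For $d\to\infty$ at fixed $\sigma$, uniformly for bounded $\zeta$, we obtain (Appendix~\ref{app:A})
\begin{equation}\label{eq:scal}
R=\frac{12\pi}{3^{1/6}}\,\frac{\sigma^2}{d^{2/3}}\,\big[G(\zeta)+o(1)\big],
\end{equation}
with
\begin{equation}\label{eq:G}
G(\zeta)=Y(\zeta)+\zeta\int_\zeta^\infty\frac{Y'(t)}{t}\,\md t,\qquad Y=\mathrm{Ai}\,\mathrm{Bi}.
\end{equation}
The integrand is regular because $Y'(0)=0$. The function $G$ contains no parameters, and the beam enters only through the prefactor.

At $v=c$, Eq.~(\ref{eq:scal}) gives $R\simeq4\pi\sigma^2d^{-2/3}/\Gamma(2/3)^2$. For $\zeta\to+\infty$ we have $G\simeq1/(3\pi\sqrt\zeta)$, which matches Eq.~(\ref{eq:sub}). For $\zeta\to-\infty$ the kernel $\Lambda$ acts as a delta function, and $R\simeq8\pi\sigma^2(v-1)$ is the rate of uniform motion.

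Since $R$ never vanishes, an apparent critical velocity requires a convention. We define $v_c$ as the largest subsonic speed at which $R$ equals half its value at $v=c$. The function $G$ decreases strictly on $\zeta\ge0$ and reaches $G(0)/2$ at $\zeta\approx0.99$. Restoring units, we find for $d\to\infty$
\begin{equation}\label{eq:vc}
1-\frac{v_c}{c}\simeq0.72\,\Big(\frac{\xi}{d}\Big)^{2/3}.
\end{equation}
Any other fraction changes only the prefactor.

We can compare this with the published fits. Reference~\cite{Kiehn} reports $v_c=1.26$, $1.03$, and $0.37\,$mm/s for $d=20$, $10$, and $2.5\,\mu$m, with $c=1.62\,$mm/s and hence $\xi\approx1.7\,\mu$m. The product $(1-v_c/c)(d/\xi)^{2/3}$ takes the values $1.15$, $1.18$, and $1.00$. It changes by less than $20\%$ while $d$ changes by a factor of eight. The fit defines the onset differently and $d/\xi$ is moderate, so the comparison concerns the exponent only.

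\section{Strong stirring potential}\label{sec:strong}

We now let $V_0$ be arbitrary and use the full GP equation in a periodic box of side $L$, with $V$ periodically extended. In the frame of the beam it reads
\begin{equation}\label{eq:GP}
i\partial_t\Psi=\big[-\tfrac12\nabla^2+V+|\Psi|^2-1+i\dot X\partial_x\big]\Psi .
\end{equation}
We take $L\ge2$ large enough that the ground state $\phi$ for $\dot X=0$ is nonzero, and hence positive. Its density is $\rho=\phi^2$. Let $\chi$ be the periodic solution with zero mean of
\begin{equation}\label{eq:chi}
\nabla\cdot[\rho(\nabla\chi-\ex)]=0 .
\end{equation}
Then $v\nabla\chi$ is the backflow around a slowly moving beam, and
\begin{equation}\label{eq:M}
M=\cN\int\rho|\nabla\chi|^2=\cN\int\rho\,\partial_x\chi
\end{equation}
is the added mass. It is positive, because $\partial_x\rho\not\equiv0$.

In linear acoustics, an impulsively started compact body radiates as much energy as is stored in its steady backflow \cite{Longhorn,Ffowcs}. This suggests that a reversal deposits the energy $M(2v)^2/2$. Linearizing Eq.~(\ref{eq:GP}) does not establish this at fixed $d$. A leg lasts a time of order $1/v$, which is long enough for phonons of amplitude $v$ to interact. We avoid this difficulty by using exact conservation laws.

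A finite box has discrete modes, which a strictly periodic drive can miss, so some averaging is needed. We let the beam start at $X=-d$ and end its $j$th leg at $(-1)^{j+1}d+\delta_j$. The offsets $\delta_j$ are independent and uniformly distributed on $[-\ell/2,\ell/2]$, with $0<\ell\le d$. Angular brackets denote the average over these offsets.

\medskip
\noindent\textbf{Theorem.} \textit{Let the condensate start in the state $\phi$, and let $E_J$ be the energy it has gained after $J$ legs. For every $V_0$, $\sigma$, and $L$ as above there are constants $C,\epsilon_*>0$, independent of $v$, $d$, $\ell$, and $J$, such that}
\begin{equation}\label{eq:thm}
\bigg|\frac{\langle E_J\rangle}{(2J-1)Mv^2}-1\bigg|\le C\epsilon,\qquad
\epsilon=Jv+\frac{\sqrt J\,v}{\ell},
\end{equation}
\textit{whenever $\epsilon\le\epsilon_*$.}
\medskip

The proof is given in Appendix~\ref{app:B}. To leading order each leg adds the energy $2Mv^2$ and lasts $2d/v$, so the mean heating rate is
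\begin{equation}\label{eq:law}
\dot E\simeq\frac{Mv^3}{d}=4fMv^2 .
\end{equation}
At fixed $d$, $\ell$, and $J$, the relative error in Eq.~(\ref{eq:thm}) is $O(v)$, however small the jitter $\ell$ is. The law holds for up to a small multiple of $c/v$ legs. Thus no beam strength and no amplitude gives a nonzero critical velocity.

It remains to determine $M$. For a box much larger than the beam we evaluate it in the infinite plane. Appendix~\ref{app:C} shows that
\begin{equation}\label{eq:bounds}
\int\frac{(1-\rho)^2}{1+\rho}\,\md^2r\le\frac{M}{\cN}\le\int(1-\rho)\,\md^2r .
\end{equation}
The lower bound is of Hashin-Shtrikman type \cite{HS}, and the upper bound is the displaced mass. Both can be read off from an image of the unstirred cloud.

For a weak beam, $1-\rho$ has the Fourier transform $V_k/u^2$, and Eq.~(\ref{eq:chi}) gives
\begin{equation}
\frac M\cN\simeq\frac12\int(1-\rho)^2=4\pi\sigma^4V_0^2\int_1^\infty\frac{\md u}{u^3}\,e^{-4\sigma^2(u^2-1)} .
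\end{equation}
Equation~(\ref{eq:law}) then reproduces the small-$v$ limit of Eq.~(\ref{eq:sub}), which was derived independently.

For a wide beam, $\sigma\gg\xi$, we insert the Thomas-Fermi profile $\rho=\max(0,1-V)$ into Eq.~(\ref{eq:bounds}). For $V_0\ge\mu$, and with units restored, this gives
\begin{equation}\label{eq:log}
\ln\frac{V_0}{\mu}+2\ln2-1\le\frac{M}{2\pi\sigma^2m\cN}\le\ln\frac{V_0}{\mu}+1 .
\end{equation}
The heating therefore grows logarithmically with $V_0$, rather than quadratically. At the strength $V_0/\mu=6.36$ used in Ref.~\cite{Kiehn}, the bounds are $2.24$ and $2.85$. Perturbation theory for a wide beam would give $(V_0/2\mu)^2\approx10.1$.

\section{Nonzero temperature and trapped cloud}\label{sec:trap}

Finally we turn to the protocol of Ref.~\cite{Raman99}, in which $d$ is varied at fixed $f$. We use the exact Hamiltonian $\hat H(X)$ of $N$ interacting atoms, in a periodic box or in a trap that is symmetric under $x\to-x$. The cloud starts in the Gibbs state of $\hat H(0)$, with levels $E_a$ and weights $p_a$. The beam leaves $X=0$, performs $N_p$ periods without jitter, and stops at $X=0$.

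The perturbation $\hat H(X)-\hat H(0)$ is bounded and of order $d=v/4f$ for any $V_0$. At fixed $N$ and stirring time, second-order perturbation theory in $d$ gives
\begin{equation}\label{eq:mb}
\Delta E=\frac12\int_0^\infty\!\md\omega\,I(\omega)\Big|\sum_j\Delta v_j\,e^{i\omega t_j}\Big|^2+O(v^3).
\end{equation}
Here $\Delta v_j$ are the velocity jumps at the times $t_j$, and
\begin{equation}\label{eq:I}
I(\omega)=\frac{2}{\omega^3}\sum_{E_b>E_a}(p_a-p_b)|F_{ba}|^2\delta(\omega-\omega_{ba}),
\end{equation}
with $\omega_{ba}=E_b-E_a$ and $\hat F=-\sum_i\partial_xV(\br_i)$.

The spectrum $I$ is nonnegative, and it is nonzero by Eq.~(\ref{eq:sr2}) below. The sum in Eq.~(\ref{eq:mb}) is a nonzero analytic function of $\omega/f$. Hence the coefficient of $v^2$ is strictly positive, except possibly at isolated values of $f$. This proves that the critical velocity based on the total energy vanishes, as the simulations of Ref.~\cite{Kiehn} indicated.

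The size of this coefficient is constrained by the equilibrium density $n(\br)$, and by its derivative $\partial_Xn$ with respect to the beam position. Let $\gamma(f)$ be the coefficient of $v^2$ in $\Delta E/t$ for long stirring times $t$, and let $\lambda_s=\sum_{\nu\ \mathrm{odd}}\nu^{-s}$. Appendix~\ref{app:D} shows that
\begin{align}
\int_0^\infty\!\gamma\,\md f&=\frac{2\lambda_3}{\pi^2}\int\partial_xV\,\partial_Xn,\label{eq:sr1}\\
\int_0^\infty\!\gamma\,\Omega^2\,\md f&=\frac{2\lambda_5}{\pi^2}\int n\,|\nabla\partial_xV|^2 .\label{eq:sr2}
\end{align}

We can also average the leading term of Eq.~(\ref{eq:mb}) over the period $1/f$, uniformly on an interval $[0,\Theta]$ with $\Theta\to\infty$. The result is $(4N_p+1)\cM v^2$, that is, $2\cM v^2$ per reversal. Here $\cM=\int I\,\md\omega$ is the cranking mass \cite{Inglis}, which may be infinite at nonzero temperature. It obeys
\begin{equation}\label{eq:crank}
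\cM\ge\sup_{\varphi}\frac{\big(\int\varphi\,\partial_Xn\big)^2}{\int n|\nabla\varphi|^2}.
\end{equation}
This is the comparison between cranking and irrotational inertia known from nuclear physics \cite{Ring}, and it is closely related to Leggett's bound \cite{Leggett}.

In a box $\partial_Xn=-\partial_xn$, and the right-hand side is the added mass (\ref{eq:M}) computed from the exact density. Correlations and temperature can therefore only raise the averaged heating above this hydrodynamic value. In a trap, the choice $\varphi=x$ gives $\cM\ge N(\partial_Xx_{\mathrm{cm}})^2$, where $x_{\mathrm{cm}}$ is the equilibrium center of mass.

Equations~(\ref{eq:sr1}) and (\ref{eq:crank}) assume that $\hat F$ does not connect populated states of equal energy. This always holds in a box, where $\hat F=i[\hat H,\hat P_x]$. In the trap $\hat F$ is odd, so it holds unless populated levels of opposite parity are degenerate. Equation~(\ref{eq:sr2}) and the positivity of the heating do not need this assumption.

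\section{Conclusions}\label{sec:con}

A beam that moves back and forth heats a condensate at arbitrarily low speed. For a weak beam, the observed onset is a rounded Landau threshold, with the universal shape (\ref{eq:G}) and a width proportional to $(\xi/d)^{2/3}$. For a beam of any strength, slow stirring heats at the rate $Mv^3/d$, where $M$ follows from the static density. In a trapped cloud at any temperature, the quadratic onset obeys the exact relations (\ref{eq:sr1})--(\ref{eq:crank}).

These results have definite limits. The scaling function is derived within Bogoliubov theory. The nonlinear theorem concerns a homogeneous condensate at zero temperature, averaged over the turning points, and we have not estimated its constants. The many-body results hold at order $v^2$. We have not treated vortex shedding or the slow relaxation after stirring that was studied in Ref.~\cite{Kiehn}.

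\appendix

\section{Asymptotics of the Bogoliubov rate}\label{app:A}

Equation~(\ref{eq:R}) is a Riemann sum in $k$ with weights $\Omega/\omega_k'$. Since $\omega_k$ is convex and $\omega_k'\ge1$, we have $\Omega/\omega'_{k_\nu}\le k_\nu-k_{\nu-1}\le\Omega$. The ratio of the first two quantities tends to one in the limits below.

\textit{Subsonic limit.} We write
\begin{equation}
\tau R=\frac{\sigma^2}{\pi}\sum_\nu\frac{\Omega}{\omega_k'}\,ke^{-\sigma^2k^2}\!\int\!\md\theta\,\frac{g^2(1-\cos\tau\Delta)}{(u-v\cos\theta)^2}.
\end{equation}
For $v<1$ the angular integral is uniformly bounded. Its cosine term tends to zero for each $k>0$, by the Riemann-Lebesgue lemma in the variable $\cos\theta$. The remaining term is
\begin{equation}
\int_{-\pi/2}^{\pi/2}\frac{4v^2\cos^2\theta\,\md\theta}{(u^2-v^2\cos^2\theta)^2}=\frac{2\pi v^2}{u(u^2-v^2)^{3/2}} .
\end{equation}
Dominated convergence and $k\,\md k=4u\,\md u$ give Eq.~(\ref{eq:sub}).

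\textit{Scaling limit.} We set $k=\tau^{-1/3}\kappa$, $\theta=\tau^{-1/3}\vartheta$, and $v=1-\tau^{-2/3}s$, with $s$ bounded. For $\tau\to\infty$ we have $g\to1$ and $\tau\Delta\to\kappa(\kappa^2/8+\vartheta^2/2+s)$.

To dominate the integrand we use $u-1\ge k^2/(8u)$, and $v(1-\cos\theta)\ge\theta^2/8$ for $v\ge1/2$. These give
\begin{equation}
\tau\Delta/\kappa\ge(\kappa^2/u+\vartheta^2)/8-|s| .
\end{equation}
Outside a fixed bounded region of the $(\kappa,\vartheta)$ plane it follows that $\tau\Delta\ge\kappa(\kappa^2+\vartheta^2)/(16u)$. Moreover $g\le2$, $\Lambda(a)\le2/(\pi a^2)$, and $u^2e^{-\sigma^2k^2}$ is bounded. The rescaled integrand is therefore at most $C\kappa/(\kappa^2+\vartheta^2)^2$ outside this region, and it is bounded inside. Hence $\tau^{2/3}R/\sigma^2$ converges, locally uniformly in $s$, to
\begin{equation}
\Phi(s)=\int_0^\infty\!\md\kappa\,\kappa^3\!\int_{-\infty}^\infty\!\md\vartheta\,
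\Lambda\Big[\kappa\Big(\frac{\kappa^2}8+\frac{\vartheta^2}2+s\Big)\Big].
\end{equation}
For $s>0$ the bound on $\Lambda$ gives $\Phi\le8\sqrt{2/s}$.

\textit{Evaluation of $\Phi$.} We insert $\Lambda(a)=\pi^{-1}\int_0^1(1-t)\cos(at)\,\md t$, differentiate twice, and perform the Gaussian integral over $\vartheta$:
\begin{align}\label{eq:Phi2}
\Phi''(s)={}&-\sqrt{\frac2\pi}\int_0^1\!\md t\,t^{3/2}(1-t)\nonumber\\
&\times\mathrm{Re}\int_0^\infty\!\md\kappa\,\kappa^{9/2}e^{i(t\kappa^3/8+ts\kappa+\pi/4)} .
\end{align}
The $\kappa$ integral runs along the ray $\arg\kappa=\pi/12$.

To justify this step, we first multiply the integrand of $\Phi$ by $\exp[-\varepsilon\kappa(\kappa^2/8+\vartheta^2/2)]$. All integrals then converge absolutely, and the contour can be rotated. On the rotated contour the $\kappa$ integral is $O(t^{-11/6})$, uniformly in $\varepsilon$ and in bounded $s$. The $t$ integrand is thus $O(t^{-1/3})$, and we may let $\varepsilon\to0$.

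We now use the representation \cite{Reid}
\begin{equation}\label{eq:Reid}
Y(\zeta)=\frac1{2\pi^{3/2}}\int_0^\infty\!\frac{\md q}{\sqrt q}\,\sin\Big(\frac{q^3}{12}+\zeta q+\frac\pi4\Big).
\end{equation}
With $\kappa=(2/3t)^{1/3}q$ and $\zeta=(2/3)^{1/3}s$, Eq.~(\ref{eq:Phi2}) becomes
\begin{equation}
\Phi''=-2\sqrt2\,\pi\Big(\frac23\Big)^{11/6}\!\int_0^1\!\md t\,\frac{1-t}{t^{1/3}}\,Y^{(5)}(\zeta t^{2/3}).
\end{equation}

A product of Airy functions satisfies $Y'''=4\zeta Y'+2Y$. For $Y=\sum_ma_m\zeta^m$ this means
\begin{equation}\label{eq:rec}
(m+3)(m+2)(m+1)\,a_{m+3}=(4m+2)\,a_m ,
\end{equation}
with $a_0=0.21832$, $a_1=0$, and $a_2=-0.11603$. The $m$th Taylor coefficient of $Y^{(5)}$ is therefore $(4m+10)(m+2)(m+1)a_{m+2}$. Since
\begin{equation}
\int_0^1(1-t)\,t^{(2m-1)/3}\,\md t=\frac{9}{(m+1)(4m+10)},
\end{equation}
the $t$ integral equals $9Y'(\zeta)/\zeta$.

Equation~(\ref{eq:G}) gives $G''=-Y'/\zeta$. Both $\Phi$ and $G$ vanish at $+\infty$, the latter because $Y\simeq1/(2\pi\sqrt\zeta)$. Hence
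\begin{equation}
\Phi(s)=12\sqrt2\,\pi\,(2/3)^{1/6}\,G(\zeta).
\end{equation}
With $\tau/2d\to1$ this proves Eq.~(\ref{eq:scal}).

\textit{Properties of $G$.} The function $Y'$ vanishes at $0$ and at $+\infty$, and it satisfies $(Y')''-4\zeta Y'=2Y>0$ in between. It cannot have a nonnegative interior maximum, so $Y'<0$ for $\zeta>0$. Thus $G'(\zeta)=\int_\zeta^\infty Y'(t)\,\md t/t<0$ for $\zeta\ge0$.

For $0<\alpha<1/2$, Eq.~(\ref{eq:Reid}) gives
\begin{equation}
\int_0^\infty\!\zeta^{\alpha-1}Y\md\zeta=\frac{12^{\frac16-\frac\alpha3}\,\Gamma(\alpha)\Gamma(\frac16-\frac\alpha3)}{6\pi^{3/2}}\sin\frac{\pi(1+\alpha)}3 .
\end{equation}
Its continuation to $\alpha=-1$ is $\int_0^\infty(Y-a_0)\zeta^{-2}\md\zeta=G'(0)=-1/(3\sqrt3)$. Therefore
\begin{equation}
G(\zeta)=a_0-\frac{\zeta}{3\sqrt3}-\sum_{m\ge2}\frac{a_m\zeta^m}{m-1}.
\end{equation}
Equation~(\ref{eq:rec}) then gives $G(1)=0.1088$ and $G'(1)=-0.055$. The half value $G(0)/2=0.1092$ is reached at $\zeta\approx0.99$, which yields Eq.~(\ref{eq:vc}).

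\section{Proof of the nonlinear heating law}\label{app:B}

We measure $E_J$ and $M$ in units of $\cN$. Constants $C$ depend only on $V$ and $L$, and $\|\cdot\|$ is the $L^2$ norm on the box. In two dimensions, smooth solutions of Eq.~(\ref{eq:GP}) exist for all times on each leg \cite{BG}.

Following Ref.~\cite{LM}, we write $\Psi=\phi w$, and we define $\eta=|w|^2-1$ and $\bj=\mathrm{Im}(w^*\nabla w)$. By the stationary equation for $\phi$, the energy gained and the momentum in the laboratory frame are
\begin{equation}
\cE=\frac12\int\big(\rho|\nabla w|^2+\rho^2\eta^2\big),\qquad P=\int\rho j_x .
\end{equation}
Initially $w=1$ and $\cE=P=0$. Since $\rho$ has a positive minimum, $\|\nabla w\|^2+\|\eta\|^2\le C\cE$.

On leg $j$ the velocity is $v_j=(-1)^{j-1}v$, and $\cE-v_jP$ is conserved. Let $\cE_j$ and $P_j$ be the values at the end of this leg, so that $\cE_j-\cE_{j-1}=v_j(P_j-P_{j-1})$. Summation gives
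\begin{equation}\label{eq:sum}
\cE_J=v_JP_J+2\sum_{j<J}v_jP_j .
\end{equation}

\textit{Step 1: an identity for the momentum.} The field $\bb=\rho(\ex-\nabla\chi)$ is divergence free by Eq.~(\ref{eq:chi}), and
\begin{equation}\label{eq:split}
P=\int\rho\nabla\chi\cdot\bj+\int\bb\cdot\bj .
\end{equation}
The continuity equation reads $\partial_t|\Psi|^2=-\nabla\cdot(\rho\bj)+v_j\partial_x|\Psi|^2$. We multiply it by $\chi$, integrate, and use Eq.~(\ref{eq:M}). With $Q=\int\chi\rho\eta$ this yields the exact relation
\begin{equation}\label{eq:id}
P=Mv_j+\dot Q+v_j\int\rho\eta\,\partial_x\chi+\int\bb\cdot\bj .
\end{equation}
Both $Q$ and $\int\rho\eta\,\partial_x\chi$ are bounded in modulus by $C\sqrt\cE$.

\textit{Step 2: the last term is quadratic.} We claim that there is an $\cE_*\in(0,1]$ such that
\begin{equation}\label{eq:bj}
\Big|\int\bb\cdot\bj\Big|\le C\cE,
\end{equation}
provided that $\cE\le\cE_*$ at all earlier times. The argument uses a regularization, as is customary for the GP momentum \cite{Maris}.

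Let $\tilde w(\br)$ be the average of $w$ over the unit square centered at $\br$. Then $\|\nabla\tilde w\|\le\|\nabla w\|$ and $\|w-\tilde w\|\le C\|\nabla w\|$. We have $\big||w|-1\big|\le|\eta|$. Together with the Poincar\'e inequality on the unit square, this shows that $|\tilde w|-1$ is bounded by $C\sqrt\cE$, both pointwise and in $L^2$.

For small $\cE_*$ it follows that $1/2\le|\tilde w|\le3/2$ at all times considered. Since $\tilde w$ evolves continuously from $1$, it has a single-valued periodic phase $\beta$. Using $\int\bb\cdot\nabla\beta=0$, we obtain for the current $\tilde\bj$ of $\tilde w$
\begin{equation}
\Big|\int\bb\cdot\tilde\bj\Big|=\Big|\int(|\tilde w|^2-1)\,\bb\cdot\nabla\beta\Big|\le C\cE .
\end{equation}
An integration by parts with $\nabla\cdot\bb=0$ gives
\begin{equation}
\int\bb\cdot(\bj-\tilde\bj)=\int\bb\cdot\mathrm{Im}\big[(w-\tilde w)^*\nabla(w+\tilde w)\big],
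\end{equation}
which is also bounded by $C\cE$. This proves Eq.~(\ref{eq:bj}).

\textit{Step 3: an a priori bound.} Since $|\bj|\le(1+|\eta|)|\nabla w|$, Eqs.~(\ref{eq:split}) and (\ref{eq:bj}) imply $|P|\le C_1\sqrt\cE$. The conservation law on leg $j$ then gives $\cE(t)-\cE_{j-1}\le C_1v\big(\sqrt{\cE(t)}+\sqrt{\cE_{j-1}}\big)$, or
\begin{equation}\label{eq:apriori}
\sqrt{\cE(t)}\le\sqrt{\cE_{j-1}}+C_1v .
\end{equation}
This holds however long the leg is continued. Thus $\sqrt\cE\le C_1Jv$ on the first $J$ legs. We choose $\epsilon_*<\sqrt{\cE_*}/C_1$. By continuity in time, the condition $\cE\le\cE_*$ is then never violated, for any choice of the offsets.

\textit{Step 4: averaging.} We fix $\delta_1,\dots,\delta_{j-1}$. The solution on leg $j$ is then determined, and the end time of the leg is uniformly distributed in a window of length $\ell/v$. The average of $\dot Q$ over this window is $v/\ell$ times the difference of two values of $Q$.

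Let $S=v^2+\max_{j\le J}\langle\cE_j\rangle$. We apply Eqs.~(\ref{eq:id}), (\ref{eq:bj}), and (\ref{eq:apriori}) in the window and then average over the earlier offsets. With $\langle\sqrt{\cE_{j-1}}\rangle\le\sqrt S$ this gives
\begin{equation}
\big|\langle v_jP_j\rangle-Mv^2\big|\le C\big[v^2(1+\ell^{-1})\sqrt S+vS\big].
\end{equation}
We insert this into Eq.~(\ref{eq:sum}) and use $Jv\le\epsilon$ and $\sqrt J\,v(1+\ell^{-1})\le\epsilon$. For every $j\le J$ we find
\begin{align}\label{eq:close}
\big|\langle\cE_j\rangle-(2j-1)Mv^2\big|&\le C\epsilon\big(\sqrt{Jv^2S}+S\big)\nonumber\\
&\le C\epsilon\,(Jv^2+S).
\end{align}
Taking the maximum over $j$ gives $S\le CJv^2+C\epsilon S$. Hence $S\le CJv^2$ if $\epsilon_*$ is small enough. Equation~(\ref{eq:close}) at $j=J$ is then Eq.~(\ref{eq:thm}), which completes the proof.

\section{Bounds on the added mass}\label{app:C}

We again measure $M$ in units of $\cN$. In the plane, $\phi$ is radial and approaches $1$ exponentially. Differentiating the stationary GP equation shows that $q=\phi'/\phi$ satisfies
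\begin{equation}
-\frac{1}{2\rho}\nabla\cdot(\rho\nabla q)+\Big(2\rho+\frac1{2r^2}\Big)q=-V'\ge0 .
\end{equation}
The function $q$ vanishes at $r=0$ and at infinity, and it cannot have a negative minimum. Thus $\rho$ is nondecreasing and $\rho\le1$.

We write $x-\chi=A(r)\cos\theta$. Equation~(\ref{eq:chi}) becomes $(r\rho A')'=\rho A/r$. The function $h=r\rho A'/A$ then obeys
\begin{equation}\label{eq:ricc}
rh'=(\rho^2-h^2)/\rho,\qquad h(0)=\rho(0).
\end{equation}
Since $\rho'\ge0$, this implies $0<h\le\rho$.

At large distances $A\simeq r+B/r$. To identify $B$ we use $\nabla^2\chi=\nabla\cdot[(\rho-1)(\ex-\nabla\chi)]$ and $M=\int(\rho-1)\partial_x\chi$. The dipole moment of the source gives $2\pi B=D+M$, with $D=\int(1-\rho)$.

On the other hand, $B$ is the limit of $r^2(1-h)/(1+h)$ as $r\to\infty$. Differentiating this expression with Eq.~(\ref{eq:ricc}) and integrating from $r=0$, we obtain
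\begin{equation}
D+M=2\int\md^2r\,(1-\rho)\,\frac{\rho+h^2}{\rho(1+h)^2}.
\end{equation}
As $h$ increases from $0$ to $\rho$, the last factor decreases from $1$ to $1/(1+\rho)$. These two values give Eq.~(\ref{eq:bounds}). Equation~(\ref{eq:log}) follows on using $\md^2r=2\pi\sigma^2|\md V|/V$.

\section{Many-body sum rules}\label{app:D}

At second order the energy gain is
\begin{equation}
\Delta E=\sum_{E_b>E_a}(p_a-p_b)\,\omega_{ba}|F_{ba}|^2|\tilde X(\omega_{ba})|^2 ,
\end{equation}
where $\tilde X(\omega)=\int X(t)e^{i\omega t}\md t$. Two integrations by parts give $\tilde X=-\omega^{-2}\sum_j\Delta v_je^{i\omega t_j}$, and hence Eq.~(\ref{eq:mb}).

For a one-body operator $\hat A=\sum_i\varphi(\br_i)$, the $f$-sum rule and static perturbation theory read
\begin{align}
\int n|\nabla\varphi|^2&=2\sum_{E_b>E_a}(p_a-p_b)\,\omega_{ba}|A_{ba}|^2,\label{eq:fsum}\\
\int\varphi\,\partial_Xn&=-2\sum_{E_b>E_a}(p_a-p_b)\frac{\mathrm{Re}(A_{ab}F_{ba})}{\omega_{ba}}.\label{eq:static}
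\end{align}
Only Eq.~(\ref{eq:static}) uses the assumption on states of equal energy. The Cauchy-Schwarz inequality applied to it gives $(\int\varphi\,\partial_Xn)^2\le\cM\int n|\nabla\varphi|^2$, which is Eq.~(\ref{eq:crank}). The choice $\hat A=\hat F$ gives
\begin{equation}\label{eq:mom}
\int\!\omega^2I=\!\int\!\partial_xV\,\partial_Xn,\quad\int\!\omega^4I=\!\int\! n|\nabla\partial_xV|^2 .
\end{equation}

For $N_p$ periods, $|\tilde X|^2$ is its one-period value times $|\sum_{l=0}^{N_p-1}e^{il\omega/f}|^2$. After division by $t=N_p/f$, this Fej\'er kernel tends to $2\pi f^2\sum_\nu\delta(\omega-\nu\Omega)$. The triangle wave has only odd harmonics, with amplitudes $8d/(\pi\nu)^2$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(f)=\frac{4\Omega^2}{\pi}\sum_{\nu\ \mathrm{odd}}I(\nu\Omega).
\end{equation}
The limit is understood after integration over $f$. It exists for the weights $1$ and $\Omega^2$, because the one-period value of $\omega^2\tilde X/v$ is bounded and is $O[(\omega/f)^3]$ at large $f$. Integrating Eq.~(\ref{eq:gamma}) and using Eq.~(\ref{eq:mom}) gives Eqs.~(\ref{eq:sr1}) and (\ref{eq:sr2}).

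In the average over $1/f$, the cross terms in Eq.~(\ref{eq:mb}) vanish for each $\omega>0$. What remains is $\sum_j\Delta v_j^2=(8N_p+2)v^2$. This gives the mean energy $(4N_p+1)\cM v^2$, by dominated convergence if $\cM$ is finite and by Fatou's lemma otherwise.

\begin{thebibliography}{99}
\bibitem{Landau} L. D. Landau, J. Phys. (USSR) \textbf{5}, 71 (1941).
\bibitem{AP} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{Frisch} T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. \textbf{69}, 1644 (1992).
\bibitem{Raman99} C. Raman \textit{et al.}, Phys. Rev. Lett. \textbf{83}, 2502 (1999).
\bibitem{Onofrio} R. Onofrio \textit{et al.}, Phys. Rev. Lett. \textbf{85}, 2228 (2000).
\bibitem{Raman01} C. Raman, R. Onofrio, J. M. Vogels, J. R. Abo-Shaeer, and W. Ketterle, J. Low Temp. Phys. \textbf{122}, 99 (2001).
\bibitem{Desbuquois} R. Desbuquois \textit{et al.}, Nat. Phys. \textbf{8}, 645 (2012).
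\bibitem{Weimer} W. Weimer \textit{et al.}, Phys. Rev. Lett. \textbf{114}, 095301 (2015).
\bibitem{Jackson} B. Jackson, J. F. McCann, and C. S. Adams, Phys. Rev. A \textbf{61}, 051603(R) (2000).
\bibitem{Suzuki} J. Suzuki, arXiv:cond-mat/0605459.
\bibitem{Singh} V. P. Singh \textit{et al.}, Phys. Rev. A \textbf{93}, 023634 (2016).
\bibitem{Kovalev} V. M. Kovalev, A. N. Osipov, O. V. Kibis, and I. G. Savenko, arXiv:2608.07912.
\bibitem{Kiehn} H. Kiehn, V. P. Singh, and L. Mathey, \textit{Superfluidity of a laser-stirred Bose-Einstein condensate}, arXiv:2110.14634.
\bibitem{Tamm} I. E. Tamm, J. Phys. (USSR) \textbf{1}, 439 (1939).
\bibitem{Longhorn} A. L. Longhorn, Q. J. Mech. Appl. Math. \textbf{5}, 64 (1952).
\bibitem{Ffowcs} J. E. Ffowcs Williams and D. J. Lovely, J. Sound Vib. \textbf{50}, 333 (1977).
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962).
\bibitem{Inglis} D. R. Inglis, Phys. Rev. \textbf{96}, 1059 (1954).
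\bibitem{Ring} P. Ring and P. Schuck, \textit{The Nuclear Many-Body Problem} (Springer, New York, 1980).
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{Reid} W. H. Reid, Z. Angew. Math. Phys. \textbf{46}, 159 (1995).
\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Anal. \textbf{4}, 677 (1980).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{Maris} M. Mari\c{s}, Ann. Math. \textbf{178}, 107 (2013).
\end{thebibliography}

\end{document}
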